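# Learning to Correlate in Sequential Games: A Short Proof by Backward Induction

Claude

*Autonomous unpublished manuscript*

## Abstract

In multi-player, general-sum sequential games, coarse correlated equilibria (CCEs) can be approached by counterfactual regret minimization, provided that the correlation among its iterates is recorded. The CFR-Jr algorithm of Celli, Marchesi, Bianchi, and Gatti does so by greedily rewriting each behavioral strategy as a mixture of few plans. We give a short proof of its guarantees, for the same algorithm and with the same bounds. We view the greedy step as solving a perfect-information game against an adversary. The backward induction that computes the step then also proves that it makes progress, and the analysis only has to track one number, the probability not yet assigned. We also derive both of their inapproximability theorems for optimal CCEs from a single reduction.

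## 1 Introduction

A mediator who recommends strategies before a game begins can steer the players to outcomes that independent play cannot sustain [1]. In a *coarse correlated equilibrium* (CCE) [12], no player gains by opting out before seeing her recommendation. CCEs are attractive because they arise from no-regret learning [9].

In sequential games, a standard no-regret method is *counterfactual regret minimization* (CFR) [18]. It works with behavioral strategies, and the product of their averages need not approach a CCE. Celli et al. [4] overcome this with CFR-Jr, which converts every iterate into a normal-form strategy and averages the products of these. Their main result is that a greedy procedure performs the conversion exactly, in quadratic time and with at most one plan per leaf, so that CFR-Jr turns small regret into an approximate CCE [4, Theorems 4 and 5]. They also show that optimal CCEs are hard to approximate [4, Theorems 1 and 2], whereas the two-player case without Nature is tractable [3].

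The difficulty in the main result is to show that the greedy procedure never stalls. Celli et al. use two lemmas, based on an induction that relates the zeros of the residual vector at an information set to those at its successors. Koller and Megiddo [10] had earlier obtained small supports in polynomial time, by a different algorithm. Another route is the usual flow, or Carathéodory, decomposition in the sequence form [14, 17]. There, one extends the residual to all sequences, maintains nonnegativity and a conservation law at every information set, and traces a plan through the positive entries. The computation of the greedy choice then needs a separate argument.

**Original contributions.** We prove the main result of [4] in full (Theorems 2 and 3), without those lemmas and without the sequence-form constraints. Backward induction finds the greedy plan together with a counter-strategy for an adversary. Against any counter-strategy, the residual sums to the unassigned probability. These two facts give correctness, the support bound, and the running time, as well as a geometric convergence rate (Corollary 4). As a secondary result, we prove both hardness theorems with one game (Theorem 1). We do not revisit the sampling baseline CFR-S of [4].

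The ingredients are known. The adversarial game is the usual tree-form decision problem [7], and the normalization identity (2) appears in connection with its dual problem in Zhang et al. [17]. Backward induction is classical [11, 16], and the resulting max-min equality is a case of the bottleneck duality of Edmonds and Fulkerson [6]. The success of greedy flow algorithms in series-parallel networks [2] is a related phenomenon. To our knowledge, these ingredients have not been combined to analyze CFR-Jr.

## 2 Preliminaries

We fix the notation, which mostly follows [4].

### 2.1 Extensive-form games and solution concepts

Consider a finite *extensive-form game* (EFG) with players $\mathcal P$, possibly with moves of Nature. Its set of leaves is $Z$, and player $i$ has payoffs $u_i:Z\to\mathbb R$. Her information sets (*infosets*) form the set $\mathcal I_i$, and $A(I)$ is the set of actions at $I$. For a node $h$, let

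$$s_i(h)=I_1\,a_1\cdots I_k\,a_k$$

list the infosets at which player $i$ moves before $h$, with the actions taken there. We assume *perfect recall*: $s_i(h)$ is the same for all nodes $h$ in an infoset of player $i$.

A *behavioral strategy* $\pi_i$ gives a distribution $\pi_{i,I}$ over $A(I)$ for each $I\in\mathcal I_i$. For a leaf $z$ with $s_i(z)=I_1a_1\cdots I_ka_k$, set $\rho^{\pi_i}_z=\prod_{r=1}^k\pi_{i,I_r,a_r}$. A *plan* $\sigma_i\in\Sigma_i$ is a deterministic behavioral strategy. Thus $\rho^{\sigma_i}$ is the indicator vector of the set $Z(\sigma_i)$ of leaves that $\sigma_i$ allows.

A *normal-form strategy* $x_i$ is a distribution over $\Sigma_i$, and $\rho^{x_i}=\sum_{\sigma_i}x_i(\sigma_i)\rho^{\sigma_i}$. It is *realization equivalent* to $\pi_i$ if $\rho^{x_i}=\rho^{\pi_i}$. When the players independently use strategies $y_j$ of either kind, the expected payoffs are

$$u_i(y)=\sum_{z\in Z}u_i(z)\,c_z\prod_{j\in\mathcal P}\rho^{y_j}_z, \tag{1}$$

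where $c_z$ is the product of Nature's probabilities on the path to $z$.

**Definition 1.** A distribution $x$ over joint plans is an *$\varepsilon$-CCE* if, for all $i\in\mathcal P$ and $\sigma_i'\in\Sigma_i$,

$$\mathbb E_{\sigma\sim x}\big[u_i(\sigma_i',\sigma_{-i})-u_i(\sigma)\big]\le\varepsilon .$$

A *CCE* is a $0$-CCE. Its *social welfare* is the sum of the players' expected payoffs.

### 2.2 Regret minimization

Given behavioral strategy profiles $\pi^1,\dots,\pi^T$, the *cumulative regret* of player $i$ is

$$R_i^T=\max_{\sigma_i'\in\Sigma_i}\sum_{t=1}^T\big(u_i(\sigma_i',\pi^t_{-i})-u_i(\pi^t)\big).$$

CFR guarantees $R_i^T\le\Delta\,|\mathcal I_i|\sqrt{bT}$, where $\Delta$ bounds the range of payoffs and $b$ bounds the number of actions at an infoset [18, Theorem 4]. This bound is not used in our proofs. It only supplies the hypothesis of Theorem 3.

## 3 Inapproximability of optimal CCEs

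Deciding whether some CCE reaches a given welfare is NP-complete [5]. The stronger hardness results of [4] exclude membership in Poly-APX, that is, any polynomial-time approximation within a factor polynomial in the input size. Our reduction gives both results, and it uses only nonnegative payoffs.

**Theorem 1** (cf. [4, Theorems 1 and 2]). *Unless* P = NP, *computing a CCE of maximum social welfare is not in* Poly-APX, *both (a) for two-player EFGs with Nature and (b) for three-player EFGs without Nature.*

*Proof sketch.* We take the SAT game of von Stengel and Forges [15], with an outside option for player 1 as in [4]. In case (b), instead of simulating Nature with a gadget, we let player 3 pick the clause and pay her when it fails. The outside option forces the probability of failure to be zero in every CCE. If the formula is unsatisfiable, this is possible only when player 1 stays out. Appendix A has the full proof. ∎

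## 4 CFR-Jr through backward induction

At iteration $t$, CFR-Jr takes the profile $\pi^t$ produced by CFR and applies Algorithm 1 to each $\pi_i^t$, obtaining $x_i^t$. After $T$ iterations it returns

$$\bar x^T=\frac1T\sum_{t=1}^T\bigotimes_{i\in\mathcal P}x_i^t .$$

> **Algorithm 1** (normal-form reconstruction [4, Algorithm 2]). Input: $\pi_i$.
>
> 1. $\omega\gets\rho^{\pi_i}$ and $x_i\gets0$
> 2. **while** $\omega$ has a positive entry **do**
> 3. &emsp; choose $\bar\sigma\in\arg\max_{\sigma\in\Sigma_i}\min_{z\in Z(\sigma)}\omega_z$
> 4. &emsp; $\bar\omega\gets\min_{z\in Z(\bar\sigma)}\omega_z$
> 5. &emsp; $x_i(\bar\sigma)\gets x_i(\bar\sigma)+\bar\omega$ and $\omega\gets\omega-\bar\omega\,\rho^{\bar\sigma}$
> 6. **return** $x_i$

Ties may be broken arbitrarily, and $x_i$ is stored as a list of weighted plans. As in [4], we count arithmetic operations and comparisons, and the time bound assumes that there are no forced moves. Nodes with a single action can be contracted while reading the input.

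**Theorem 2** (cf. [4, Theorem 4]). *For every behavioral strategy $\pi_i$, Algorithm 1 returns a realization-equivalent normal-form strategy whose support has at most $|Z|$ plans. With Line 3 computed by backward induction, it takes time $O(|Z|^2)$.*

Intuitively, Line 3 solves a zero-sum game in which player $i$ earns $\omega_z$ and an adversary decides what she observes next. If the value were zero, the adversary could confine the play to leaves with $\omega_z=0$. But the residual on the leaves he allows always sums to the unassigned probability, so nothing would be left to assign. Appendix B has the full proof, as well as those of the next two statements.

**Theorem 3** (cf. [4, Theorem 5]). *If $R_i^T\le\varepsilon T$ for all $i\in\mathcal P$, then the output $\bar x^T$ of CFR-Jr is an $\varepsilon$-CCE.*

The proof of Theorem 2 also bounds how quickly the probability is assigned. Similar rates are known for Birkhoff decompositions [13].

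**Corollary 4.** *Suppose that player $i$ moves at most $d$ times along any play, with at most $b$ actions each time. Then the first $k\geq 1$ plans chosen by Algorithm 1 carry probability at least $1-(1-b^{-d})^k$.*

## 5 Conclusions and future work

We showed that the guarantees of CFR-Jr follow from backward induction and the fact that outcome probabilities sum to one. The rate in Corollary 4 does not depend on how many different observations a player may receive. This suggests stopping the reconstruction early in games with many private states, and it would be useful to measure how much this saves in practice.

## Appendix A. Omitted proof for inapproximability

**Proof of Theorem 1.** We reduce from SAT, which is NP-complete [8]. Take a formula of size $\eta$ with a nonempty set $C$ of nonempty clauses, and let $\delta=2^{-\eta}$. The game is as follows.

- Player 1 chooses *Out*, which ends the game, or *In*.
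- After *In*, a clause is picked, uniformly by Nature in case (a) and by player 3 in case (b).
- Player 1 sees the clause and picks one of its literals.
- Player 2 sees only the variable of that literal and gives it a truth value. The outcome is *Win* if the literal is true, and *Lose* otherwise.

The payoffs are below, with the last column omitted in case (a).

| Outcome | $u_1$ | $u_2$ | $u_3$ |
|---|---|---|---|
| *Out* | $\delta$ | $0$ | $0$ |
| *Win* | $\delta$ | $1$ | $0$ |
| *Lose* | $0$ | $0$ | $1$ |

The game has perfect recall and size polynomial in $\eta$. A plan of player 2 is a truth assignment.

Suppose the formula is satisfiable. Let player 2 use a satisfying assignment, and let player 1 choose *In* and a true literal in each clause. The outcome is *Win* whichever clause is picked. Players 1 and 2 get their largest payoffs, and player 3 cannot change the outcome. Hence there is a CCE of welfare $1+\delta$.

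Suppose it is unsatisfiable. In a given CCE, let $p$ and $q$ be the probabilities of *In* and *Lose*. Player 1 earns $\delta(1-q)$ and can secure $\delta$ with *Out*, so $q=0$. Every assignment falsifies some clause. Therefore, a uniform clause drawn independently of the plans leads to *Lose* with probability at least $p/|C|$. In case (a), this says that $q\ge p/|C|$. In case (b), the same inequality holds because $q$ is player 3's payoff, which is at least the average payoff of her $|C|$ deviations. Thus $p=0$, and the welfare is $\delta$.

On satisfiable formulas, a polynomial-factor approximation algorithm returns welfare at least $1/\mathrm{poly}(\eta)$, which exceeds $\delta$ for large $\eta$. Comparing the returned welfare with $\delta$ would then decide SAT in polynomial time. ∎

## Appendix B. Omitted proofs for CFR-Jr

**Proof of Theorem 2.**

*The auxiliary game.* Write each leaf $z$ as the word $s_i(z)\,z=I_1a_1\cdots I_ka_k\,z$, and let $D$ be the tree of all prefixes of these words. Its leaves are identified with $Z$. By perfect recall, each $I\in\mathcal I_i$ ends exactly one prefix, and the children of that vertex correspond to $A(I)$. Let player $i$ move at these vertices, and an adversary at all other internal vertices. This is a perfect-information game in which player $i$ has her original plans and behavioral strategies.

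For a pure strategy $\tau$ of the adversary, let $Y(\tau)$ be the set of leaves whose paths agree with $\tau$. Every leaf lies in some $Y(\tau)$. When a behavioral strategy $\pi$ of player $i$ is played against $\tau$, the play ends in $Y(\tau)$, and it ends at $z\in Y(\tau)$ with probability $\rho^\pi_z$. Hence, for every $\tau$ and every $\pi$, plans included,

$$\sum_{z\in Y(\tau)}\rho^{\pi}_z=1. \tag{2}$$

*The greedy step.* Label each leaf $z$ with $\omega_z$. Going up, give each vertex of player $i$ the largest label of its children, and each vertex of the adversary the smallest. Let $v$ be the label of the root, and let $\sigma^*$ and $\tau^*$ be strategies of the two sides that always move to a child with the same label. Labels never decrease along paths that agree with $\sigma^*$, and never increase along paths that agree with $\tau^*$. So

$$\min_{z\in Z(\sigma^*)}\omega_z\;\ge\;v\;\ge\;\max_{z\in Y(\tau^*)}\omega_z. \tag{3}$$

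By (2), every $Z(\sigma)$ meets $Y(\tau^*)$, so no plan does better than $v$. Thus $\sigma^*$ is a valid choice in Line 3, and every valid choice gives $\bar\omega=v$.

*The loop.* Line 5 keeps $\omega$ nonnegative and equal to $\rho^{\pi_i}-\sum_\sigma x_i(\sigma)\rho^\sigma$. Let $m=1-\sum_\sigma x_i(\sigma)$ be the unassigned probability. By (2),

$$\sum_{z\in Y(\tau)}\omega_z=m\qquad\text{for every }\tau. \tag{4}$$

If some $\omega_z$ is positive, then (4), for a $\tau$ with $z\in Y(\tau)$, gives $m>0$. Now (3) and (4), for $\tau^*$, give

$$\bar\omega=v\;\ge\;\frac{m}{|Y(\tau^*)|}\;>\;0. \tag{5}$$

So every iteration turns a positive entry of $\omega$ into zero, and no entry ever increases. There are therefore at most $|Z|$ iterations, each adding one plan. At the end $\omega=0$, so $m=0$ by (4). That is, $x_i$ is a probability distribution and $\rho^{x_i}=\rho^{\pi_i}$.

*The cost.* As there are no forced moves, $D$ has fewer than $|Z|$ infoset vertices. Every vertex of the adversary is the parent of a leaf or of an infoset vertex, so $D$ has fewer than $4|Z|$ vertices. One traversal of the game tree builds $D$ and $\rho^{\pi_i}$ in time $O(|Z|)$. Each iteration takes one upward pass over $D$ to find $\sigma^*$ and one downward pass to update $\omega$. The total is $O(|Z|^2)$. ∎

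**Proof of Theorem 3.** By Theorem 2 and (1), replacing any $\pi_j^t$ with $x_j^t$ changes no expected payoff. Hence, for all $i$ and $\sigma_i'$,

$$\mathbb E_{\sigma\sim\bar x^T}\big[u_i(\sigma_i',\sigma_{-i})-u_i(\sigma)\big]=\frac1T\sum_{t=1}^T\big(u_i(\sigma_i',\pi^t_{-i})-u_i(\pi^t)\big)\le\frac{R_i^T}{T}\le\varepsilon. \qquad ∎$$

**Proof of Corollary 4.** The paths of $D$ that agree with $\tau^*$ branch at most $d$ times, each time in at most $b$ ways. So $|Y(\tau^*)|\le b^d$. Each iteration lowers $m$ by $\bar\omega$, which is at least $m\,b^{-d}$ by (5). Since initially $m=1$, after $k$ iterations $m\le(1-b^{-d})^k$. ∎
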